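\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\FS}{\mathit{FS}}
\newcommand{\dd}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\x}{\times}
\newcommand{\oP}{\overline{P}}
\DeclareMathOperator{\VCyc}{VCyc}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vcd}{vcd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
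\numberwithin{equation}{section}
\makeatletter\let\c@equation=\c@theorem\makeatother

\title{Wide covers of least dimension for relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bartels proved that the action of a countable relatively hyperbolic group on its boundary $\Delta$ is $N$-$\calp$-amenable for some $N$. We show that for non-elementary groups the least such $N$ lies between $\dim\Delta+1$ and $2\dim\Delta+1$, and that it equals $\dim\Delta+1$ if the group is torsion-free. For hyperbolic groups, with or without torsion, we identify it with an invariant of equivariant homotopy theory. An example shows that the formula $\dim\Delta+1$ can fail in the presence of torsion.
\end{abstract}

\maketitle

\section*{Introduction}

Bartels, L\"uck and Reich~\cite{BLR-cover} discovered that the action of a hyperbolic group on its boundary is finite dimensional in a dynamical sense. This was the geometric input for their proof of the $K$-theoretic Farrell-Jones Conjecture for these groups~\cite{BLR}. Bartels~\cite{Bar} extended the finiteness to all countable relatively hyperbolic groups. This paper is about the value of the dimension in question.

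\begin{definition*}
Let $\calf$ be a family of subgroups of $G$. An open subset $U$ of a $G$-space is an \emph{$\calf$-subset} if its stabilizer $G_U$ lies in $\calf$ and $gU\cap U=\emptyset$ for $g\notin G_U$. An \emph{$\calf$-cover} is a $G$-invariant cover by $\calf$-subsets. A collection of sets has \emph{dimension} at most $N$ if no point lies in more than $N+1$ of them. An action of $G$ on $X$ is \emph{$N$-$\calf$-amenable} if for each finite $S\subseteq G$ there is an $\calf$-cover of $G\x X$ of dimension at most $N$ that is \emph{$S$-wide}, meaning that every set $S\x\{x\}$ lies in one of its members.
\end{definition*}

Let $G$ be countable and hyperbolic relative to finitely many subgroups, and let $\Delta$ be its Bowditch boundary. Let $\calp$ consist of the virtually cyclic subgroups and of the subgroups of conjugates of peripheral subgroups. We write $N(G)$ for the least $N$ such that the action on $\Delta$ is $N$-$\calp$-amenable. The main theorem of~\cite{Bar} says that $N(G)<\infty$. If $\Delta$ has at most two points, then $G\in\calp$ and $N(G)=0$. Otherwise $G$ is called non-elementary.

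\begin{theorem*}
Let $G$ be a countable non-elementary relatively hyperbolic group and let $n:=\dim\Delta$.
\begin{enumerate}[(a)]
\item We have $n+1\le N(G)\le 2n+1$.
\item If $G$ is torsion-free, then $N(G)=n+1$.
\item If $G$ is hyperbolic and $\Delta=\dd G$, then $N(G)$ is the least dimension of a $\VCyc$-cover of $\underline{E}G\x\dd G$.
\item There is a virtually torsion-free hyperbolic group with $n=1$ and $N(G)=3$.
\end{enumerate}
\end{theorem*}

\noindent
This combines Theorems~\ref{thm:upper}, \ref{thm:lower} and~\ref{thm:example}.

Nothing is assumed about the peripheral subgroups, not even finite generation. For example, $N(G)=m$ for the fundamental group of a complete hyperbolic $m$-manifold of finite volume, $m\geq 2$, taken relative to its cusps. In~(c), $\underline{E}G$ is the classifying space for proper actions, and the covers are not required to be wide in any sense. By~(d) the hypothesis in~(b) cannot be dropped, and $N(G)$ can change under passage to a subgroup of finite index. The lower bound in~(a) is attained for all $n$, and the upper bound for $n\le1$. We do not decide whether the upper bound is attained for $n\ge2$.

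\subsection*{Earlier bounds}
The least $N$ for which an action is $N$-$\calf$-amenable is also known as its equivariant asymptotic dimension; see Sawicki~\cite{Saw}, who determined when it vanishes, and Guentner, Willett and Yu~\cite{GWY}. Kasprowski and R\"uping~\cite{KR} constructed long covers of dimension at most $7\dim X+7$ for flow spaces $X$, which improved the bound of~\cite{BLR-cover} for hyperbolic groups. Following the constants through~\cite{Bar} gives $N(G)\le10n+7$. Part~(b) can be viewed as an equivariant and relative counterpart of the theorem of Buyalo and Lebedeva~\cite{BL} that a hyperbolic group has asymptotic dimension $\dim\dd G+1$.

\subsection*{Flow spaces with cusps}
In~\cite{Bar} geodesics with small angles and geodesics with large angles are covered separately, and the multiplicities add up. To avoid this loss we construct a single flow space $\FS$ in which a large angle corresponds to a long excursion into a cusp. It plays the role of Mineyev's flow space~\cite{Min} for hyperbolic groups. Defining a flow by a continuous cocycle on the boundary is a familiar procedure; see for instance~\cite{BCZZ}. The task in Section~\ref{sec:flow} is to find such a cocycle for every relatively hyperbolic group.

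\subsection*{Making covers long}
The main step is Theorem~\ref{thm:long}. It says that a cover of $\FS$ of dimension at least $2$ can be made arbitrarily long in the direction of the flow at no cost in dimension. Using~\cite{KR} we cut $\FS$ into thin pieces along a set that flow lines rarely meet. On a thin piece the given cover shrinks to dimension $1$, which leaves room to add the piece itself. The resulting cover is long on average, and a change of time makes it long everywhere. The upper bounds then follow from dimension theory and obstruction theory.

\subsection*{Lower bounds}
The lower bound cannot be read off from the asymptotic dimension of $G$. For the free group of rank two relative to the commutator of its generators we have $N(G)=2$. We combine a cohomological argument in the spirit of Bestvina and Mess~\cite{BM} with a deformation in the $\Delta$-coordinate. The example in~(d) starts from the method by which Leary and Petrosyan~\cite{LP} separate the Bredon dimension from the virtual cohomological dimension. We enlarge the centralizers of finite subgroups in such a group until the extra dimension is detected by the boundary action.

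\section{Relatively hyperbolic groups}\label{sec:prelim}

In Sections~\ref{sec:prelim} to~\ref{sec:lower} we fix a countable non-elementary group $G$ acting on a connected, fine, hyperbolic graph $\Gamma$ with finitely many orbits of edges and finite edge stabilizers~\cite{Bow}. The vertex set $V$ is the union of the set $V_0$ of vertices of finite valency and the set $V_\infty$ of the remaining ones. After subdividing, if necessary, no two vertices from $V_\infty$ are adjacent. We fix $v_0\in V_0$. The family $\calp$ consists of the subgroups that are virtually cyclic or fix a vertex.

With the observer topology, $\Delta_+:=\dd\Gamma\cup V$ is compact, metrizable and finite dimensional~\cite[Sec.~2, Thm.~A.1]{Bar}. The points of $V_0$ are isolated, and $\Delta=\Delta_+\setminus V_0$. Thus $n:=\dim\Delta=\dim\Delta_+$. Any two points $x\neq y$ of $\Delta_+$ are joined by a geodesic $[x,y]$, and geodesic triangles are uniformly slim. Two vertices are joined by only finitely many geodesics. We write $d$ for the graph metric.

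\subsection*{Geodesics and angles}
An \emph{angle} at $v$ is a pair of edges at $v$. We will use the following facts from~\cite[Sec.~2]{Bar}.
\begin{enumerate}[(B1)]
\item Consider geodesics from a fixed vertex to points $\xi_k\to\xi$. If $\xi\in\dd\Gamma$, a subsequence converges pointwise to a ray to $\xi$. If $\xi\in V$, a subsequence passes through $\xi$. Conversely, pointwise convergence to a ray implies convergence of the endpoints (Lemma~2.9 and its proof).
\item Let $v_k,v_k'\in V$ and $v_k\to\xi$. If $\xi\in\dd\Gamma$ and $d(v_k,v_k')$ is bounded, or if the $\{v_k,v'_k\}$ are distinct edges, then $v_k'\to\xi$ (Lemma~2.19, Addendum~2.20).
\item If both endpoints of finite geodesics $c_k$ converge to $\xi$, then so does every sequence of vertices $v_k\in c_k$ (Lemma~2.21).
\item There is a $G$-cofinite set $\Theta$ of angles that contains the angle at a corner $v$ of a geodesic triangle whenever the opposite side misses $v$. It also contains the angle between any two geodesics from $v$ to the same point (Lemmas~2.4 and~2.6).
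\item Given $x,x'\in V$ there is a $G$-cofinite set of angles with the following property. If a geodesic $[x,y]$ has an angle outside this set at $v\ne x'$, and $y\neq x'$, then every geodesic $[x',y]$ passes through $v$ (Lemma~2.14).
\end{enumerate}

The next lemma collects well-known consequences.

\begin{lemma}\label{lem:basic}
Let $\rho$ be a metric on $\Delta_+$.
\begin{enumerate}[(a)]
\item For $\e>0$ there is a finite set $F_\e$ of edges such that every geodesic $[x,y]$ with $\rho(x,y)\ge\e$ contains an edge from $F_\e$.
\item For each edge $e$, the numbers $\rho(x,y)$ with $e\subseteq[x,y]$ have a positive lower bound.
\item For $a,a'\in V$ we have $\rho(ga,ga')\to0$ as $g$ leaves the finite subsets of $G$.
\item If the $g_k$ are distinct and $g_k^{\pm1}v_0\to\xi_\pm$, then $g_ky_k\to\xi_+$ whenever $y_k\to y\ne\xi_-$.
\item Let $c_k$ be geodesics with endpoints $x_k\to x$ and $y_k\to y\ne x$. After passing to a subsequence there is a geodesic $[x,y]$ each of whose edges lies in almost all $c_k$.
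\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise there are geodesics $c_k$ as in~(e) such that no edge lies in infinitely many of them. By (B2) the maximal $\rho$-length of an edge of $c_k$ tends to $0$. So a subsequence of the closures of their vertex sets has a connected Hausdorff limit containing $x$ and $y$. This limit is uncountable, and we find $a_k\in c_k$ converging to a point $z\in\dd\Gamma\setminus\{x,y\}$. By slimness and (B2) we may assume that some $a'_k\in[v_0,x_k]$ converge to $z$. Then (B1) gives $x=z$, a contradiction.

(b) follows from (B3), and (c) follows from (a) since edge stabilizers are finite.

(d) Otherwise we may assume by (a) that $[v_0,y_k]$ contains $g_k^{-1}e$ for a fixed edge $e$. By (c) these edges converge to $\xi_-\ne y$. So we may also assume that the part of $[v_0,y_k]$ beyond $g_k^{-1}e$ contains a fixed edge $e'$. But only finitely many edges lie on geodesics from $v_0$ to $e'$.

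(e) By (a) we may assume that the $c_k$ share a vertex. Apply (B1) on both sides of it.
\end{proof}

By (d), $G$ acts on $\Delta_+$ as a convergence group. For $v\in V_\infty$ the action of $G_v$ on $\Delta_+\setminus\{v\}$ is proper by (c) and (d), and cocompact by (b).

We also recall some standard facts on elementary subgroups~\cite{Bow,Tuk}. The limit set of an infinite group in $\calp$ is a point of $V_\infty$ or a pair of points of $\dd\Gamma$. Two such sets are equal or disjoint, and the stabilizer of such a set belongs to $\calp$ and has this set as its limit set. In particular $\calp$ is closed under finite extensions inside $G$. The stabilizer of such a pair acts cofinitely on the edges of the geodesics joining it~\cite[proof of Lem.~2.17]{Bar}. Hence, by (a), only finitely many translates of the pair have diameter at least $\e$.

\subsection*{The relative Rips complex}
The following is proved in~\cite[App.~A]{Bar}. There is a contractible cocompact simplicial $G$-complex $P$ with vertex set $V$. Apart from the vertices in $V_\infty$, each simplex has a finite stabilizer and lies in finitely many simplices. The union $\oP=P\cup\dd\Gamma$ is a compact contractible metrizable ANR that contains $\Delta$ with complement $P\setminus V_\infty$. If the vertices of a sequence of simplices converge to $\xi\in\Delta$, then the simplices converge to $\xi$. Every map from a finite complex to $\oP$ is a uniform limit of maps into finite subcomplexes of $P$.

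If $G$ is hyperbolic and $\Delta=\dd G$, we take for $\Gamma$ a Cayley graph. Then $P$ is a Rips complex, and we choose it to be a model for $\underline{E}G$~\cite{MS}.

\subsection*{Covers}
Let a group $H\le G$ act properly on a locally compact second countable Hausdorff space $Y$. Then $Y$ has an invariant metric, and $\dim Y/H=\dim Y$ because the projection is open and locally finite-to-one~\cite{Eng}. Shrinking in the quotient shows that every $\calp$-cover of $Y$ has an equivariant shrinking of dimension at most $\dim Y$.

A locally finite $\calp$-cover of dimension $m$ yields an equivariant map to its nerve, which is an $m$-dimensional complex with isotropy in $\calp$. If $Y$ is cocompact, local finiteness can be arranged by shrinking, and the map has its image in a cocompact subcomplex. Conversely, an $m$-dimensional complex with isotropy in $\calp$ has a $\calp$-cover of dimension $m$.

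\section{The flow space and its cusps}\label{sec:flow}

\subsection*{A continuous Busemann cocycle}

\begin{proposition}\label{prop:beta}
There is a $G$-invariant real function $\beta_y(x,x')$ of $y\in\Delta$ and $x,x'\in V_0$ with the following properties.
\begin{enumerate}[(a)]
\item It is continuous in $y$, and $\beta_y(x,x')+\beta_y(x',x'')=\beta_y(x,x'')$.
\item For each $R$ there are only finitely many orbits of pairs $(x,x')$ such that $x'$ lies on a geodesic from $x$ to some $y\in\Delta$ with $\beta_y(x,x')\le R$.
\end{enumerate}
\end{proposition}

We first choose a good metric. Gerasimov~\cite{Ger} uses Frink's metrization lemma in a similar way.

\begin{lemma}\label{lem:metric}
There are a metric $\rho$ on $\Delta_+$ and constants $C$ and $q<1$ such that each $g\in G$ acts by a Lipschitz map and $\rho(x,y)\le Cq^{d(v_0,[x,y])}$ for every geodesic $[x,y]$.
\end{lemma}

\begin{proof}
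Let $\rho_0$ be any metric. By Lemma~\ref{lem:basic}(b) there is $\e>0$ such that any two distinct points can be moved to $\rho_0$-distance more than $\e$. By compactness a finite set $B_0\ni1$ of group elements suffices for the pairs at distance at least $\e/3$. For large $R$ the set $\{g\mid d(v_0,gv_0)\le R\}$ contains $B_0$ and generates $G$. Exhaust it by finite sets $B_0\subseteq B_1\subseteq\cdots$. Put $E_0:=\Delta_+^2$ and, for $j\ge1$,
\[
E_j:=\{(x,y)\mid\rho_0(gx,gy)\le\e\text{ for all }g\in (B_j)^j\}.
\]
These are closed symmetric neighborhoods of the diagonal, their intersection is the diagonal, and $E_{j+1}\circ E_{j+1}\circ E_{j+1}\subseteq E_j$. By~\cite[Lem.~6.12]{Kel} there is a metric $\rho$ with $E_j\subseteq\{\rho<2^{-j}\}\subseteq E_{j-1}$. An element of $(B_m)^m$ maps $E_{j+m}$ into $E_j$ and is therefore Lipschitz. If $(x,y)\notin E_j$, then $g[x,y]$ contains an edge of $F_\e$ for some $g\in(B_j)^j$. So $d(v_0,[x,y])\le Rj+R'$ for a constant $R'$.
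\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:beta}]
Fix $\rho$ as in Lemma~\ref{lem:metric} and a finite set $A$ of representatives for $V/G$. The letter $C$ stands for various constants. We define functions $\psi_a(x,y)\ge0$ for $a\in A$ that are invariant under $G_a$, and then put $\psi_{ga}(gx,gy):=\psi_a(x,y)$.

For $a\in A\cap V_0$ let
\[
\psi_a(x,y):=\sum_{h\in G_a}\theta(\rho(hx,hy)).
\]
Here $\theta\ge0$ is a Lipschitz function vanishing near $0$. By Lemma~\ref{lem:basic}(b) we can choose it so that $\psi_a(x,y)\ge1$ whenever $x\neq y$ and $a\in[x,y]$.

For $a\in A\cap V_\infty$ choose a Lipschitz function $\kappa\ge0$ with compact support in $\Delta_+\setminus\{a\}$ and $\sum_{h\in G_a}\kappa(hx)=1$ for $x\ne a$. Choose a proper length function $|\cdot|$ on $G_a$ and put
\[
\lambda(y):=\max\Big\{0,\ \log\Big(1+\sum_{h\in G_a}\kappa(hy)|h|\Big)-R\Big\},
\]
where $R$ is so large that $\lambda$ vanishes near $\supp\kappa$. For $h\in G_a$ we have $|\lambda(hy)-\lambda(y)|\le|h|$. As $y\to a$ we have $\lambda(y)\to\infty$ and $\lambda(hy)-\lambda(y)\to0$. For $x,y\ne a$ let
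\[
\psi_a(x,y):=\sum_{h\in G_a}\kappa(hx)\lambda(hy).
\]
If $x\to a$ while $y$ stays away from $a$, then $\psi_a(x,y)\to\infty$.

Put $D_a(x,x',y):=\psi_a(x,y)-\psi_a(x',y)$. For $a\in A\cap V_\infty$ we have
\[
D_a(x,x',y)=\sum_{h\in G_a}\big(\kappa(hx)-\kappa(hx')\big)\big(\lambda(hy)-\lambda(y)\big).
\]
So $D_a$ extends continuously by $0$ to $y=a$. For $x,x'$ close to $\supp\kappa$, only a fixed finite set of elements $h$ contributes to this sum. It follows that there is $\e>0$ with the following property, for both types of vertices. If $\psi_a(x,y)>0$, then there is $g\in G$ with $ga\in A$, $\rho(gx,gy)\ge\e$, and
\begin{equation}\label{eq:D}
|D_a(x,x',y)|\le C\rho(gx,gx')\le C q^{d(a,[x,x'])}\quad\text{whenever }\rho(gx,gx')<\e.
\end{equation}
Since $g[x,y]$ contains an edge of $F_\e$, we also obtain uniform bounds as follows.
\begin{equation}\label{eq:count}
\parbox{.8\textwidth}{For $x\in V_0$, the vertices $a$ with $\psi_a(x,y)>0$ lie within bounded distance of $[x,y]$, and for each $r$ the number of those with $d(x,a)=r$ is bounded.}
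\end{equation}
We define
\[
\beta_y(x,x'):=\sum_{a\in V}D_a(x,x',y).
\]

(a) Fix $x,x'$ and $\eta>0$. If $D_a(x,x',y)\neq0$, then $\psi_a(x,y)$ or $\psi_a(x',y)$ is positive. By \eqref{eq:D} and Lemma~\ref{lem:basic}(c), all $a$ outside a finite set satisfy $\sup_y|D_a|\le\min\{\eta,Cq^{d(x,a)}\}$. By \eqref{eq:count} these terms have absolute sum at most $C\sum_r\min\{\eta,Cq^r\}$, which tends to $0$ with $\eta$. So the series converges uniformly in $y$. The cocycle identity holds term by term.

(b) Suppose that a fixed $x'$ lies on geodesics $[x_k,y_k]$ with distinct $x_k\in V_0$. It suffices to show that $\beta_{y_k}(x_k,x')\to\infty$ along a subsequence. We may assume $x_k\to x\in\Delta$ and $y_k\to y$. By Lemma~\ref{lem:basic}(b), $x\ne y$.

The term $D_a(x_k,x',y_k)$ can only be negative if $\psi_a(x',y_k)>0$. In this case let $g$ be the element provided above for the pair $(x',y_k)$. If $\rho(gx_k,gx')\ge\e$, then $gx'$ lies on a geodesic between two edges of $F_\e$. This confines $g$, and hence $a$, to a finite set independent of $k$. Call this set of vertices $A'$. For $a\notin A'$, \eqref{eq:D} bounds the term by $Cq^{d(a,[x_k,x'])}$. This is at most $Cq^{d(a,x')}$, because $a$ is close to $[x',y_k]$. By \eqref{eq:count} the sum of the negative terms with $a\notin A'$ is bounded. The terms with $a\in A'\setminus\{x\}$ are bounded by continuity.

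If $x\in V_\infty$, then the term $a=x$ tends to $\infty$. If $x\in\dd\Gamma$, then $d(x_k,x')\to\infty$, and by \eqref{eq:count} every $a\in V_0\cap[x_k,x']$ sufficiently far from $x'$ contributes at least $1$.
\end{proof}

\subsection*{The flow space}

\begin{definition}
Let $Z:=\{(x,y)\in\Delta_+\x\Delta\mid x\ne y\}$. The \emph{flow space} $\FS$ consists of all triples $(x,y,h)$ with $(x,y)\in Z$ and $h\colon V_0\to\IR$ such that $h(a)-h(a')=\beta_y(a,a')$ for all $a,a'$. We topologize it by identifying $(x,y,h)$ with $(x,y,h(v_0))\in Z\x\IR$. The group acts by $g(x,y,h):=(gx,gy,h\circ g^{-1})$, and the flow is $\phi_t(x,y,h):=(x,y,h+t)$.
\end{definition}

Thus $\FS$ is locally compact, second countable and of dimension at most $2n+1$. One should think of $(x,y,h)$ as the place on $[x,y]$ where $h$ changes sign. For $a\in V_0$ and $T\ge0$ let $K_a(T)$ be the set of all $(x,y,h)$ such that $a$ lies on a geodesic from $x$ to $y$ and $|h(a)|\le T$. It is compact by Lemma~\ref{lem:basic}(b) and~(e). Put $\FS(T):=\bigcup_aK_a(T)$.

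\begin{lemma}\label{lem:proper}
The action of $G$ on $\FS$ is proper. The sets $\FS(T)$ are closed and cocompact, and each compact set lies in one of them.
\end{lemma}

\begin{proof}
Let $K\subseteq\FS$ be compact. By Lemma~\ref{lem:basic}(a) there is a finite $A\subseteq V_0$ that meets every geodesic $[x,y]$ with $(x,y,h)\in K$. The values of these $h$ on $A$ are bounded. So $K$ lies in finitely many $K_a(T)$ for large $T$. If $K$ meets $K_a(T)$, then $a$ and some $a'\in A$ lie on a geodesic to a point $y$ with $|\beta_y(a,a')|$ bounded in terms of $K$ and $T$. By Proposition~\ref{prop:beta}(b) this leaves finitely many $a$. So the family $(K_a(T))_{a\in V_0}$ is locally finite, and the lemma follows.
\end{proof}

By Proposition~\ref{prop:beta} we can fix $T_0$ with the following two properties. If $a$ precedes $a'$ on a geodesic to $y$, then $\beta_y(a,a')>-T_0$. If $a,a'\in V_0$ are adjacent or are the ends of an angle from $\Theta$, then $|\beta_y(a,a')|<T_0$ for all $y$.

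Let $w=(x,y,h)\notin\FS(T_0)$ and let $c$ be a geodesic from $x$ to $y$. Along $c$ no negative value of $h$ is followed by a positive one. By Proposition~\ref{prop:beta}(b), $h$ tends to $+\infty$ towards $x$ if $x\in\dd\Gamma$, and to $-\infty$ towards $y$ if $y\in\dd\Gamma$. So there is a first vertex $v(w)$ of $c$ from which on $h$ takes no positive value. It lies in $V_\infty$ unless it equals $x$.

\begin{lemma}\label{lem:cusp}
The vertex $v(w)$ does not depend on $c$ and is a locally constant function of $w\in\FS\setminus\FS(T_0)$.
\end{lemma}

\begin{proof}
Let $v$ be the vertex obtained from $c$, and let $c'$ be another geodesic from $x$ to $y$. If $v$ is an internal vertex of $c$, then the angle of $c$ at $v$ is not in $\Theta$. So $v\in c'$ in any case, by (B4). If $v=x\in V_0$ there is nothing more to show. Otherwise the neighbors of $v$ on $c$ and $c'$ on the same side of $v$ are the ends of an angle from $\Theta$. Thus $h$ has the same sign on them, and $c'$ also yields $v$.

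Now let $w_k=(x_k,y_k,h_k)\to w$, and choose a subsequence and geodesics $c_k$ and $c=[x,y]$ as in Lemma~\ref{lem:basic}(e). For large $k$, $v$ and its neighbors on $c$ lie on $c_k$, and $h_k$ and $h$ have the same signs there. If $v=y\ne y_k$, then the successors $a_k$ of $v$ on $c_k$ leave every finite set by Lemma~\ref{lem:basic}(b). So $h_k(a_k)\to-\infty$ by Proposition~\ref{prop:beta}(b). Likewise, if $v=x\ne x_k$, the values of $h_k$ at the predecessors of $v$ tend to $+\infty$. Hence $v(w_k)=v$ for large $k$.
\end{proof}

For $T\ge T_0$ and $v\in V$ we call $C_v(T):=\{w\notin\FS(T)\mid v(w)=v\}$ a \emph{cusp}. For fixed $T$ the cusps are disjoint $\calp$-subsets, and $\phi_tC_v(T+|t|)\subseteq C_v(T)$.

\begin{definition}
A cover of $\FS$ is \emph{cusped} if for some $T$ each $C_v(T)$ lies in one of its members. It is \emph{$\alpha$-long} if each segment $\phi_{[-\alpha,\alpha]}w$ lies in one of its members.
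\end{definition}

\subsection*{Pulling back to $G\x\Delta$}
As in~\cite{BLR-cover,Bar}, flowing for a long time turns long covers into wide ones.

\begin{proposition}\label{prop:pull}
If $\FS$ has cusped $\alpha$-long $\calp$-covers of dimension at most $m$ for all $\alpha$, then $N(G)\le m$.
\end{proposition}

\begin{proof}
Let $S\ni1$ be finite. Let $\alpha$ be the maximum of $|\beta_y(v_0,sv_0)|$ over $s\in S$ and $y\in\Delta$, and take a cusped $\alpha$-long cover. Define a $G$-map $\iota_\tau\colon G\x\Delta\to\FS$ by $\iota_\tau(g,y):=(gv_0,y,h)$, where $h(gv_0)=\tau$. We show that the pull-back of the cover under $\iota_\tau$ is $S$-wide for large $\tau$.

Otherwise there are $\tau_k\to\infty$ and $y_k$ such that $\iota_{\tau_k}(S\x\{y_k\})$ lies in no member. Write $\iota_{\tau_k}(1,y_k)=(v_0,y_k,h_k)$ and $w_k^s:=(sv_0,y_k,h_k)$. Then $\iota_{\tau_k}(s,y_k)\in\phi_{[-\alpha,\alpha]}w^s_k$.

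Suppose first that for some $s$ and $T$ infinitely many $w_k^s$ lie in $\FS(T)$. Then we may assume $g_kw_k^s\to w$. The $g_k$ leave every finite set since $\tau_k\to\infty$. By Lemma~\ref{lem:basic}(c), $g_kw_k^{s}\to w$ for every $s\in S$. A member containing $\phi_{[-\alpha,\alpha]}w$ therefore contains $g_k\iota_{\tau_k}(S\x\{y_k\})$ for large $k$. This is a contradiction.

So there are $T_k\to\infty$ with $w_k^s\notin\FS(T_k)$ for all $s$. As the cover is cusped, we get a contradiction once we know $v(w^s_k)=v(w^1_k)$ for large $k$. Put $v:=v(w_k^1)$. Since $h_k(v_0)>0$, we have $v\in V_\infty$. Either $v=y_k$, or $h_k$ drops by more than $2T_k$ across the angle of $[v_0,y_k]$ at $v$. By (B5), $[sv_0,y_k]$ passes through $v$ for large $k$. The edges on which the two geodesics leave $v$, if there are any, form an angle from $\Theta$. So do the edges on which they arrive at $v$, unless $v$ lies on a fixed geodesic $[v_0,sv_0]$, and in that case there are only finitely many possibilities for these edges. Thus the values of $h_k$ at corresponding neighbors of $v$ differ by a bounded amount. For large $k$ they have the same sign, and $v(w_k^s)=v$.
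\end{proof}

\section{Long covers without loss of dimension}\label{sec:long}

\begin{theorem}\label{thm:long}
Suppose that $\FS$ has a cusped $\calp$-cover $\calu$ of dimension $m$. Then for every $\alpha$ it has a cusped $\alpha$-long $\calp$-cover of dimension at most $\max\{m,2\}$. If $n=0$, it has one of dimension at most $1$.
\end{theorem}

\subsection*{Thin sets}
The stabilizer of a flow line acts on it properly by translations, so it is virtually cyclic. If it is infinite we call the line \emph{periodic}, and the least positive translation length is its \emph{period}. There are only finitely many orbits of lines with period below a given bound. Indeed, every line meets $\FS(0)$, so we may assume that it meets a fixed compact set. By properness an element realizing the period then belongs to a fixed finite set. By Lemma~\ref{lem:basic}(d) such an element fixes at most two points of $\Delta_+$.

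Since $\calu$ is cusped and the $\FS(T)$ are cocompact, $\calu$ is $\eta$-long for some $\eta>0$. After rescaling the flow we may assume in this section that $\calu$ is $4$-long and that all periods exceed $3$.

\begin{definition}
A $\calp$-subset $O\subseteq\FS$ is \emph{thin} if there is a $G_O$-equivariant family of open sets $U^O\subseteq U$, $U\in\calu$, such that each point lies in $U^O$ for at most two $U$, and for each $w\in O$ the segment $\phi_{[-1,1]}w$ lies in some $U^O$.
\end{definition}

A non-empty $\calp$-subset of a thin set is thin. The cusps $C_v(T)$ are thin for large $T$.

\begin{lemma}\label{lem:thin}
Let $J$ be a periodic line, or a compact flow segment whose distinct translates are disjoint. Then $J$ has a thin neighborhood.
\end{lemma}

\begin{proof}
Divide the line containing $J$, $G_J$-invariantly, into segments of length between $3$ and $6$. Keep those that meet $J$ and prolong them by $1$ at both ends. The resulting segments $I_j$ meet only if they are consecutive. The stabilizer of $I_j$ fixes it pointwise, so we can choose $G_J$-equivariantly $U_j\in\calu$ containing $I_j$. Small metric neighborhoods $I_j'\subseteq U_j$ of the $I_j$ still meet only if they are consecutive. Let $U^O$ be the union of the $I'_j$ with $U_j=U$. Every sufficiently small metric neighborhood $O$ of $J$ is a $\calp$-subset with stabilizer $G_J$, and the $U^O$ show that it is thin.
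\end{proof}

Given $L\ge6$, choose equivariantly disjoint thin neighborhoods of the lines of period at most $80L$, all contained in some $\FS(T)$. Take $T$ so large that the $C_v(T)$ are thin. Let $\calo_L$ consist of these neighborhoods and these cusps, and let $A_L$ be the complement of their union. It is closed and cocompact.

A \emph{clock} is a continuous function $t\colon\FS\to\IR$ with $t(\phi_sw)=t(w)+s$. Together with the projection to $Z$ it identifies $\FS$ with $Z\x\IR$. By averaging, every finite subgroup preserves a clock.

\subsection*{Cutting into thin pieces}
We use the following case of a theorem of Kasprowski and R\"uping~\cite[Thm.~5.3]{KR}. For each $\alpha$, the complement in $\FS$ of the lines of period at most $20\alpha$ has an $\alpha$-long $\Fin$-cover of dimension at most $5(\dim\FS+1)$. Here $\Fin$ is the family of finite subgroups.

\begin{lemma}\label{lem:cut}
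There is $M$ such that for each $L\ge6$ there are a closed invariant cocompact set $\Sigma\subseteq\FS$ and an invariant collection of disjoint thin sets, called pieces, with the following properties. The pieces cover $\FS\setminus\Sigma$, and for large $T$ each $C_v(T)$ lies in a piece. Every flow segment of length $2L$ meets $\Sigma$ in at most $M$ points.
\end{lemma}

\begin{proof}
Let $\cale$ be the cover of Kasprowski and R\"uping for $\alpha=4L$. Choose equivariantly clocks $t_E$ for $E\in\cale$, and use $t_E$ to describe subsets of $E$ as subsets of $Z\x\IR$. For $k\in\IZ$ the set
\[
Z_{E,k}:=\{z\in Z\mid\{z\}\x[(k-3)L,(k+3)L]\subseteq E\}
\]
is open and $G_E$-invariant. For $z\in Z_{E,k}$, Lemma~\ref{lem:thin} applies to the segment $\{z\}\x[(k-1)L,(k+1)L]$. So the $G_E$-space $Z_{E,k}$ has a $\Fin$-cover of dimension at most $2n$ by sets $Y$ for which the box $Y\x((k-1)L,(k+1)L)$ is thin. We choose these covers equivariantly in $E$. The boxes cover $A_L$.

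Let $u\colon Y\to[0,1]$ be continuous, compactly supported and invariant under the stabilizer of the box. We call
\[
B:=\{(z,t)\in Y\x\IR\mid |t-kL|<Lu(z)\}
\]
a \emph{lens}. A non-empty lens is thin and relatively compact. Its frontier is contained in $\{(z,t)\mid z\in\supp u,\ |t-kL|=Lu(z)\}$, so it meets each flow line in at most two points. As $A_L$ is cocompact, it is covered by the translates of finitely many lenses $B_1,\dots,B_l$ that belong to distinct orbits of triples $(E,k,Y)$. These translates form a locally finite family.

Let $\Sigma$ be the union of their frontiers. As pieces take the non-empty sets among
\[
gB_i\setminus\bigcup_{j<i}G\overline{B_j}\quad(g\in G,\ i\le l)\qquad\text{and}\qquad O\setminus\bigcup_{j\le l}G\overline{B_j}\quad(O\in\calo_L).
\]
Only the last assertion remains to be checked. If a segment of length $2L$ meets the closure of the lens belonging to $(E,k,Y)$, then it lies in $Y\x[(k-3)L,(k+3)L]\subseteq E$. For a given segment this leaves at most $10n+11$ choices for $E$, then $7$ for $k$, and then $2n+1$ for $Y$. So $M:=14(10n+11)(2n+1)$ works.
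\end{proof}

\begin{proof}[Proof of the first statement of Theorem~\ref{thm:long}]
Apply Lemma~\ref{lem:cut} with $L\geq 6$ and $L>4\alpha(6M+2)$. The set $\phi_{[-3,3]}\Sigma$ meets each segment of length $L$ in measure at most $6M$. Its characteristic function is a decreasing limit of continuous invariant functions with cocompact support. By compactness, as in Dini's theorem, one of them, $\nu\colon\FS\to[0,1]$, satisfies
\[
\int_0^L\nu(\phi_tw)\,dt<6M+1\qquad\text{for all }w\in\FS.
\]
The open set $\Omega:=\{w\mid\nu>1/2\text{ on }\phi_{[-1,1]}w\}$ contains $\phi_{[-2,2]}\Sigma$ and has cocompact closure. Let $\calu'$ consist of the sets
\[
U':=(U\cap\Omega)\cup\bigcup_W(U^W\cap W)\qquad\text{and}\qquad W':=W\setminus\overline\Omega.
\]
Here $U$ runs through $\calu$, $W$ runs through the pieces, and the $U^W$ are chosen equivariantly. This is an invariant collection of $\calp$-subsets, and the $W'$ contain the cusps $C_v(T)$ for large $T$.

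A point of $\Omega$ lies in at most $m+1$ sets $U'$ and in no $W'$. A point outside $\Omega$ lies in exactly one piece, hence in at most two sets $U'$ and at most one $W'$. So $\dim\calu'\le\max\{m,2\}$.

If $\phi_{[-1,1]}w$ meets $\Sigma$, then it lies in $\Omega$. Otherwise it lies in a single piece. In both cases it lies in some $U'$. Thus $\calu'$ is a $1$-long cover. Moreover,
\begin{equation}\label{eq:half}
\text{every flow segment with $\textstyle\int\nu<1/2$ lies in a member of $\calu'$.}
\end{equation}
Indeed, if the segment misses $\overline\Omega$, then it lies in some $W'$. If it contains $w\in\overline\Omega$, then it lies in $\phi_{[-1,1]}w$, because $\nu\ge1/2$ there.

Finally we change time. For $w\in\FS$ the function $\theta_w(s):=\int_0^s(\nu(\phi_tw)+1/L)\,dt$ is a homeomorphism of $\IR$. Define a $G$-map $r\colon\FS\to\FS$ by $r(w):=\phi_{\sigma(w)}w$, where $\sigma(w)\in[0,L]$ is determined by
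\[
\theta_w(\sigma(w))=\frac1L\int_0^L\theta_w(t)\,dt.
\]
Use $\theta_w$ as a coordinate on the line through $w$. Then $r(\phi_sw)$ has coordinate $\frac1L\int_s^{s+L}\theta_w(t)\,dt$. The derivative of this expression with respect to $s$ is positive and at most $(6M+2)/L$. So $r$ maps $\phi_{[-\alpha,\alpha]}w$ onto a segment with $\int\nu<1/2$. By \eqref{eq:half} the cover $r^{-1}\calu'$ is $\alpha$-long. It is cusped because $\sigma$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long} for $n=0$]
Let $L>\max\{\alpha,6\}$. Now $Z$ has a basis of compact open sets. So each $w\in A_L$ lies in a set $S=Y\x\{0\}$, described by a $G_w$-invariant clock, such that $Y$ is compact, open and $G_w$-invariant and $\phi_{[-L,L]}S$ is disjoint from its translates by $G\setminus G_w$. Choose such sets $S_1,\dots,S_l$ with $A_L\subseteq\bigcup_iG\phi_{(-L,L)}S_i$.

Inductively, with $\Sigma_i:=\bigcup_{j<i}GS_j$, replace $S_i$ by a clopen subset, invariant under its stabilizer, that misses $\phi_{[-2L,2L]}\Sigma_i$ and contains $S_i\setminus\phi_{(-3L,3L)}\Sigma_i$. Put $\Sigma:=\bigcup_iGS_i$. Then $A_L\subseteq\phi_{(-4L,4L)}\Sigma$, and distinct boxes $\phi_{(-L,L)}gS_i$ are disjoint.

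Call the components of the complement of $\Sigma$ in a flow line \emph{gaps}. The length of the gap following a point of $\Sigma$ is a continuous function $\Sigma\to(0,\infty]$. Choose an invariant clopen $\Sigma'\subseteq\Sigma$ such that this length is less than $10L$ on $\Sigma'$ and more than $9L$ off $\Sigma'$. For $S=gS_i$ let $W_S$ be the union of the gaps following $S\cap\Sigma'$. These sets are open, and their union with $\Sigma$ is closed.

In each remaining gap the points outside $\phi_{[-4L,4L]}\Sigma$ form a non-empty connected set disjoint from $A_L$. This set lies in a single $O\in\calo_L$. Let $W_O$ be the union of the gaps assigned to $O$ in this way. It is open, because it is an open condition that a segment $\phi_{[0,t]}w$ misses $\Sigma$ and ends in $O\setminus\phi_{[-4L,4L]}\Sigma$.

The sets $W_S$ and $W_O$ are disjoint $\calp$-subsets. Together with the boxes they form a cusped $\calp$-cover of dimension at most $1$. A segment of length less than $L$ lies in a box if it meets $\Sigma$, and in a gap otherwise. So the cover is $\alpha/2$-long, and $\alpha$ was arbitrary.
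\end{proof}

\section{Upper bounds}\label{sec:upper}

\begin{theorem}\label{thm:upper}
\begin{enumerate}[(a)]
\item We have $N(G)\le2n+1$.
\item If $G$ is torsion-free, then $N(G)\le n+1$.
\item If $G$ is hyperbolic, $\Delta=\dd G$, and $\underline EG\x\Delta$ has a $\VCyc$-cover of dimension $m$, then $N(G)\le\max\{m,n+1\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The cusps $C_v(T_0)$, together with finitely many orbits of relatively compact $\Fin$-subsets that cover $\FS(T_0)$, form a cusped $\calp$-cover. Shrink it equivariantly to a locally finite cover $\calu_0$ of dimension at most $2n+1$. For large $T$ each $C_v(T)$ meets only one member of the original cover, so $\calu_0$ is still cusped. Theorem~\ref{thm:long} and Proposition~\ref{prop:pull} now give (a). For (b) and (c) we may therefore assume $n\ge1$, and it suffices to find a cusped $\calp$-cover of the stated dimension.

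(b) The map from $\FS$ to the nerve of $\calu_0$ is constant on each $C_v(T)$ for large $T$. The action on the nerve is free away from the vertices that correspond to the cusps at points $v\in V_\infty$. Since $P$ is contractible, the nerve admits a $G$-map to $P$. So it is enough to construct a $G$-map from $P$ to its skeleton $P^{(n+1)}$.

We argue as Bestvina and Mess~\cite{BM}; compare also Manning and Wang~\cite{MW}. The chain complex $C_*:=C_*(P,V_\infty)$ is a finite complex of finitely generated free $\IZ G$-modules. As $\oP$ is contractible, \v Cech cohomology satisfies
\[
H^k(\operatorname{Hom}_G(C_*,\IZ G))=H^k_c(P\setminus V_\infty)=H^k(\oP,\Delta)=\widetilde H^{k-1}(\Delta).
\]
This vanishes for $k>n+1$. A bounded cochain complex of projective modules splits in a top range of degrees in which it is exact. Hence $H^k(\operatorname{Hom}_G(C_*,M))=0$ for $k>n+1$ and all $\IZ G$-modules $M$. The complex $P^{(n+1)}$ is $n$-connected, in particular simply connected. The obstructions to extending the inclusion of $P^{(n)}$ to a $G$-map $P\to P^{(n+1)}$ lie in the groups just shown to vanish.

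(c) Now $V=V_0$, and the nerve of $\calu_0$ has finite isotropy groups. So there is a $G$-map $\FS\to\underline EG\x\Delta$, and $\FS$ has a $\VCyc$-cover $\calu$ of dimension at most $m$. We have to make it cusped.

Let $R$ be the set of $(x,y,h)$ with $x\in V$ and $h(x)\le0$, and let $R_0\cong V\x\Delta$ be the subset where $h(x)=0$. As in the proof of Lemma~\ref{lem:proper}, only finitely many $x$ occur in the intersection of $R$ with a compact set. So $R$ is closed. Shrink the restriction of $\calu$ to $R_0$ to dimension at most $n$. By~\cite[Lem.~B.2]{Bar} the result extends to an equivariant family of open sets $U^0\subseteq U$ of the same dimension. The sets $(U\setminus R)\cup U^0$, together with the disjoint sets $\{x=a,\ h(a)<0\}$ for $a\in V$, form a cusped $\VCyc$-cover. It has dimension at most $m$ outside $R$ and at most $n+1$ on $R$.
\end{proof}

\begin{remark}
The nerve of $\calu_0$ maps to every model for the classifying space $E_\calp G$. So $N(G)\le\max\{2,\dim E_\calp G\}$ for every such model. In particular (b) also holds for groups with torsion that have a model of dimension $n+1$.
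\end{remark}

\section{Lower bounds}\label{sec:lower}

\begin{theorem}\label{thm:lower}
We have $N(G)\ge n+1$. If $G$ is hyperbolic and $\Delta=\dd G$, then the least dimension of a $\VCyc$-cover of $\underline EG\x\Delta$ lies between $n+1$ and $N(G)$.
\end{theorem}

Let $X$ be the subcomplex of the barycentric subdivision of $P$ spanned by the vertices outside $V_\infty$, and let $X_v\subseteq X$ be the link of $v\in V_\infty$. The action on $X$ is proper and cocompact, $X_v$ is $G_v$-cocompact, and $P$ is the union of $X$ and the cones $v*X_v$.

\begin{lemma}\label{lem:X}
Let $Y$ be a proper cocompact $G$-CW-complex. Then $Y\x\Delta$ has a $\calp$-cover of dimension at most $N(G)$. If $Y=X$ and all $G_v$ are finitely generated, then we can arrange that each $X_v\x\{v\}$ meets only one member.
\end{lemma}

\begin{proof}
Choose a compact $D\subseteq Y$ with $GD=Y$ and put $A_x:=\{g\mid x\in gD\}$. These sets are finite and non-empty, and $A_{x'}\subseteq A_x$ for $x'$ near $x$. Let $S$ be a finite set containing all $A_x$ with $x\in D$, and let $\calu$ be an $S$-wide cover of $G\x\Delta$. The sets $U^Y:=\{(x,y)\mid A_x\x\{y\}\subseteq U\}$, $U\in\calu$, form the required cover.

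For the second statement, enlarge $S$ so that for each $v$ in a set of representatives of $V_\infty/G$ it contains $1$ and generators of $G_v$, and $A_x\subseteq G_vS$ for all $x\in X_v$. A member $U_v$ containing $S\x\{v\}$ meets its translates by these generators, so it is $G_v$-invariant. Hence $X_v\x\{v\}\subseteq U_v^X$. Define $U_v$ for all $v\in V_\infty$ by equivariance. The sets $X_v\x\{v\}$ are closed, disjoint and locally finite, so we may remove each of them from all members other than $U_v^X$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $n\ge1$, and suppose that $\Delta$ is connected or that $V_\infty=\emptyset$. Then a $\calp$-cover of $X\x\Delta$ in which each $X_v\x\{v\}$ meets only one member has dimension at least $n+1$.
\end{proposition}

\begin{proof}
Otherwise there is a $G$-map $f\colon X\x\Delta\to K$ to a cocompact simplicial complex of dimension at most $n$ with isotropy in $\calp$ that sends each $X_v\x\{v\}$ to a vertex. For a vertex $i$ of $K$ with infinite stabilizer, let $\Lambda_i$ be the limit set of the stabilizer. After identifying vertices with the same $\Lambda_i$ we may assume that all simplices of positive dimension have finite stabilizers.

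Assign to each vertex $i$ a point $p(i)\in\Delta_+$ as follows. If $G_i$ is infinite, take $p(i)\in\Lambda_i$. Otherwise take $p(i):=gv_0$, where $g$ carries a fixed representative of the orbit of $i$ to $i$. The two-point sets among the $\Lambda_i$ form a null family. So collapsing each of them gives a compact metrizable quotient of $\oP$. Let $\rho'$ be the pull-back to $\oP$ of a metric on this quotient.

For a simplex $\sigma$ of $X$ let $\hat\sigma\subseteq\oP$ be the union of $\sigma$, of the cones $v*\sigma$ with $\sigma\subseteq X_v$, and of the points $p(i)$ for the finitely many vertices $i$ of the smallest subcomplex containing $f(\sigma\x\Delta)$. Suppose that $g_kv_0\to\xi_+$ for distinct $g_k$. By Lemma~\ref{lem:basic}(c) the $g_k$-translates of any finite subcomplex of $P$ converge to $\xi_+$. By (c) and (d), along a subsequence the translates of at least one point of $\Lambda_i$ do so as well. Therefore
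\begin{equation}\label{eq:null}
\parbox{.8\textwidth}{as $\sigma$ leaves the finite subcomplexes of $X$, the $\rho'$-diameter of $\hat\sigma$ and its $\rho'$-distance from $\Delta$ tend to $0$.}
\end{equation}

\emph{Step 1: a local cohomology class.} We use integral \v Cech cohomology. By Alexandroff's theorem there is an open $\Omega\subseteq\Delta$ with $H_c^n(\Omega)\ne0$. Let $C$ be the set of $\xi\in\Omega$ such that $H^n_c(\Omega')\to H_c^n(\Omega)$ is non-zero for all open neighborhoods $\Omega'\subseteq\Omega$ of $\xi$. It is closed in $\Omega$. As $n$ is the top degree, the Mayer-Vietoris sequence shows that $H_c^n(\Omega\setminus C)\to H^n_c(\Omega)$ is zero. So $H_c^n(C)\neq0$, and $C$ is uncountable. Pick $\xi\in C\cap\dd\Gamma$ outside all $\Lambda_i$.

Since $\oP$ is a compact ANR, its identity is close to maps that factor through finite complexes, and close maps to $\oP$ are joined by small homotopies. So the inclusion $\Delta\to\oP$ is homotopic to a map into a finite subcomplex of $P$ by a homotopy under which $\Delta\setminus\Omega$ avoids $\xi$. Let $O\subseteq\oP$ be an open $\rho'$-ball around $\xi$ that misses this subcomplex and the tracks of $\Delta\setminus\Omega$. The homotopy shows that
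\begin{equation}\label{eq:zero}
H^n_c(O)=H^n(\oP,\oP\setminus O)\to H^n(\Delta,\Delta\setminus\Omega)=H^n_c(\Omega)\quad\text{is zero.}
\end{equation}
Each $\hat\sigma$ has positive $\rho'$-distance from $\xi$. By \eqref{eq:null} there is a smaller ball $O'$ around $\xi$ such that every $\hat\sigma$ meeting $O'$ lies in $O$. Choose $\gamma\in H^n_c(O'\cap\Delta)$ with non-zero image in $H^n_c(\Omega)$. By \eqref{eq:zero} its image in $H^n_c(O\cap\Delta)$ does not come from $H^n_c(O)$. So the coboundary $\delta\gamma\in H^{n+1}_c(O\setminus\Delta)$ of this image is non-zero. We will show that it is zero.

\emph{Step 2: representing the class by a map.} By Hopf's theorem $\gamma$ is represented by a based map $Y:=\Delta/(\Delta\setminus O')\to S^n$. Enumerate the pairs $\Lambda_i\subseteq O'$, and let $Y_k$ be obtained from $Y$ by collapsing all but the first $k$ of them. Then $Y=\varprojlim Y_k$, so up to based homotopy the map factors through some $Y_k$. As $S^n$ is connected, a further homotopy on $Y_k$ sends the first $k$ pairs to the base point. By Tietze's theorem we obtain a $\rho'$-continuous map $u\colon\oP\to\IR^{n+1}$ that sends $\oP\setminus O'$ to the base point, sends $\Delta$ to $S^n$, and represents $\gamma$ there.

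Choose a point $o\in\IR^{n+1}$ with $|o|<1/2$ that does not lie in the affine hull of any $n+1$ of the countably many points $u(p(i))$ and $u(v)$, $v\in V_\infty$. For a map $w\colon O\setminus\Delta\to\IR^{n+1}$ with $w^{-1}(o)$ compact, let $e(w)\in H_c^{n+1}(O\setminus\Delta)$ be the pull-back of the generator of $H^{n+1}(\IR^{n+1},\IR^{n+1}\setminus\{o\})$. By naturality $\delta\gamma=\pm e(u)$.

\emph{Step 3: factoring through $K$.} Let $b\colon K\to\IR^{n+1}$ be affine on simplices with $b(i)=u(p(i))$. Fix $y_0\in\Delta$ and define $w$ on $P$ by
\begin{align*}
w(x)&:=b(f(x,y_0))&&\text{for }x\in X,\\
w((1-t)x+tv)&:=(1-t)w(x)+tu(v)&&\text{for }x\in X_v.
\end{align*}
On $\sigma$ and on the cones $v*\sigma$, both $u$ and $w$ take values in the convex hull of $u(\hat\sigma)$. By \eqref{eq:null} this hull contains $o$ for only finitely many $\sigma$. For these $\sigma$ the set $\hat\sigma$ meets $O'$ and hence lies in $O$. Near the apex of a cone $v*\sigma$ both maps are close to $u(v)\in S^n$. So the preimage of $o$ under the linear homotopy from $u$ to $w$ is a compact subset of $(O\setminus\Delta)\x[0,1]$. Hence $e(u)=e(w)$.

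\emph{Step 4: moving $y_0$.} As $\dim K\le n$, the set $w^{-1}(o)$ misses $X$. If $V_\infty=\emptyset$, then $e(w)=0$ and we are done. In general $w^{-1}(o)$ is a disjoint union of finitely many non-empty compact sets of the form
\[
\{(1-t_0)x+t_0v\mid x\in X_v,\ f(x,y_0)=z\}.
\]
Here $z$ lies in an open $n$-simplex $\tau$ of $K$, and $(z',t)\mapsto(1-t)b(z')+tu(v)$ is an open embedding of $\tau\x(0,1)$ that sends $(z,t_0)$ to $o$. For such $v$ and $\tau$ let
\[
X_{v,\tau}:=\{x\in X_v\mid f(x,y)\in\tau\text{ for some }y\in\Delta\}.
\]
This set is open in $X_v$, and it is relatively compact because $\tau$ has a finite stabilizer. If a simplex $\sigma\subseteq X_v$ meets it, then $o$ lies in the convex hull of $u(\hat\sigma)$. So the open part $X_{v,\tau}\x(0,1)$ of the cone lies in $O\setminus\Delta$.

Each $f(-,y)$ induces a map from the one-point compactification of $X_{v,\tau}$ to $K/(K\setminus\tau)=S^n$, and hence a class $c_y\in H^n_c(X_{v,\tau})$. Up to sign, the contribution of $(v,\tau)$ to $e(w)$ is the image of $c_{y_0}$ under
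\[
H^n_c(X_{v,\tau})\cong H_c^{n+1}(X_{v,\tau}\x(0,1))\to H^{n+1}_c(O\setminus\Delta).
\]
The maps to $S^n$ depend continuously on $y$, so $c_y$ is locally constant in $y$. Since $f(X_v\x\{v\})$ is a vertex, $c_v=0$. As $\Delta$ is connected, $c_{y_0}=0$. Thus $\delta\gamma=\pm e(w)=0$, contradicting Step~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let first $n=0$. As $G$ is non-elementary, it has a finitely generated subgroup $H\notin\calp$. Consider a cover of $H\x\Delta$ of dimension $0$ that is wide for a generating set containing $1$. Its members have the form $H\x\Omega$, so there are finitely many of them. Their stabilizers have finite index in $H$ and cannot lie in $\calp$. This is the argument of~\cite[Thm.~B]{Saw}, and it gives $N(G)\ge1$. It applies equally to covers of $\underline EG\x\Delta$. Together with Lemma~\ref{lem:X} this settles $n=0$.

Let $n\ge1$. Lemma~\ref{lem:X} and Proposition~\ref{prop:lower} prove the second statement. They also prove the first if the $G_v$ are finitely generated and $\Delta$ is connected. Wide covers restrict to subgroups and to subspaces invariant under them. We use this twice to reduce to that case.

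Let $B$ be a block of $\Gamma$, that is, a maximal connected subgraph without cut vertices. It is convex, and its stabilizer $H$ acts cofinitely on its edges. So $H$ is relatively hyperbolic, with $\Delta_+(B)\subseteq\Delta_+$ and with the family induced by $\calp$. Its vertex stabilizers $H_v$ are finitely generated. Indeed, by hyperbolicity every circuit is a sum of circuits of bounded length. Join two edges of $B$ at $v$ if they lie on such a circuit. The resulting graph is connected as $B\setminus\{v\}$ is, it is locally finite by fineness, and $H_v$ acts on it properly and cofinitely.

If $B'$ is a connected finite union of blocks containing $F_\e$, then the nearest point retraction $\Delta_+\to\Delta_+(B')$ is continuous and has fibers of diameter at most $\e$. So some $\Delta_+(B')$, and hence some $\Delta_+(B)$, has dimension $n$. We may therefore assume that all $G_v$ are finitely generated.

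A compact metrizable space of dimension $n$ has a component of dimension $n$. For finitely generated peripheral subgroups Bowditch~\cite[Sec.~10]{Bow} shows that each component of $\Delta$ with more than one point is the boundary of a subgroup that is hyperbolic relative to the maximal parabolic subgroups it contains. Passing to this subgroup we may assume that $\Delta$ is connected.
\end{proof}

\section{A hyperbolic group with torsion}\label{sec:example}

\begin{theorem}\label{thm:example}
There is a virtually torsion-free hyperbolic group $G$ with $\dim\dd G=1$ and $N(G)=3$.
\end{theorem}

In this section $W_L$ is the right-angled Coxeter group of a flag complex $L$. We refer to~\cite{Dav} for Davis complexes.

\subsection*{A ball with singular boundary}
The first group is a variant of those of Leary and Petrosyan~\cite{LP}. Let $Q:=(\IZ/2)^2\x(\IZ/3)^2$ and let $Q_1,\dots,Q_7$ be its subgroups of prime order. Label the sides of a heptagon $D^2$ by these subgroups. Let $L$ be the quotient of $Q\x D^2$ by the relation generated by $(q,x)\sim(qq',x)$ for $x$ on the $j$-th side and $q'\in Q_j$.

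For a prime $\ell$, the group $H_2(L;\mathbb F_\ell)$ is the annihilator in $\mathbb F_\ell Q$ of the norm elements of the $Q_j$. In the group ring of $(\IZ/p)^2$, the norms of the subgroups of order $p$ add up to $p$ plus the norm of the whole group, and the latter is a multiple of each of them. So the ideal generated by the seven norms contains $2$ and $3$. Thus $H_2(L;\mathbb F_\ell)=0$ for all $\ell$, and $H^2(L;\IZ)=0$.

Dranishnikov's subdivision~\cite{Dra} gives an invariant flag-no-square triangulation of $L$. Then $G_0:=W_L\rtimes Q$ is hyperbolic and virtually torsion-free. The Davis complex $X_0$ is a cocompact $3$-dimensional model for $\underline EG_0$~\cite[Sec.~3]{LP}. All subcomplexes of $L$ have vanishing $H^2$, so $\vcd G_0\le2$ by~\cite[Sec.~8.5]{Dav}.

The Davis chamber is the cone on the barycentric subdivision of $L$. It contains the cone $D$ on $\{1\}\x D^2$, which is a triangulated $3$-ball. Write $F_x\le G_0$ for the isotropy group of $x\in D$. It is constant on open simplices and can only grow on their faces. It is trivial on open $3$-simplices and non-trivial on all of $\dd D$.

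\subsection*{Enlarging the centralizers}
We define a finite graph $\Lambda_0$ labeled by subgroups of $G_0$. For each vertex $a$ of $D$ take two vertices $u_a,u_a'$ with label $F_a$. For each edge $ab$ of $D$ add four paths of length $3$ that form a circuit through $u_a,u_b,u'_a,u'_b$, and label their interiors by $F_{ab}:=F_a\cap F_b$. Let $\Lambda$ be the quotient of $G_0\x\Lambda_0$ in which $(g,x)$ and $(gf,x)$ are identified for $f$ in the label of $x$. It is a locally finite graph of girth at least $6$ with a proper cocompact $G_0$-action. Put
\[
G:=W_\Lambda\rtimes G_0.
\]

\begin{lemma}\label{lem:G}
The group $G$ is hyperbolic and virtually torsion-free, and $\dim\dd G=1$. There are $3$-dimensional models $X$ for $\underline EG$ and $E$ for $E_{\VCyc}G$ such that $X_0\subseteq X\subseteq E$ are subcomplexes and $X$ is cocompact.
\end{lemma}

\begin{proof}
The Davis complex $Y$ of $W_\Lambda$ is a square complex. It is CAT$(-1)$ if we use hyperbolic squares with angles $\pi/3$. The group $G$ acts cocompactly on $Y$. Vertex stabilizers are conjugate to $G_0$, and all other cell stabilizers are finite. Each edge lies in finitely many squares, and circuits of bounded length are filled by boundedly many squares. So the $1$-skeleton is fine. Thus $G$ is hyperbolic relative to the hyperbolic group $G_0$, and therefore hyperbolic~\cite[Cor.~2.41]{Osi}.

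The projection $\Lambda\to\Lambda_0$ induces a $G_0$-invariant homomorphism from $W_\Lambda$ to a finite elementary abelian $2$-group with torsion-free kernel. So $G$ is virtually torsion-free. The action on $Y$ gives $\vcd G\le2$, and equality holds since $G$ contains surface groups. By~\cite{BM}, $\dim\dd G=\vcd G-1=1$.

Finite subgroups have contractible fixed sets in $Y$. Replacing the vertices of $Y$ by copies of $X_0$, as in~\cite[Sec.~3]{Lue-type}, gives a cocompact model $X$ that arises from $G\x_{G_0}X_0$ by attaching cells of dimension at most $2$. By~\cite{JL} a model $E$ is obtained from $X$ by attaching cones on lines, one for each maximal infinite virtually cyclic subgroup.
\end{proof}

Call a map $h$ from a subcomplex of $D$ to a $G$-space \emph{admissible} if $F_x$ fixes $h(x)$ for all $x$.

\begin{lemma}\label{lem:admissible}
The $1$-skeleton of $D$ has an admissible map to $\dd G$. For each compact $C\subseteq X$ it has an admissible map to $X$ that avoids $C$.
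\end{lemma}

\begin{proof}
The element $t_a:=u_au_a'$ has infinite order and commutes with $F_a$. The circuit belonging to an edge $ab$ generates the reflection group $W_{ab}$ of a right-angled hyperbolic $12$-gon. This group contains $t_a$ and $t_b$ and commutes with $F_{ab}$. It acts properly and cocompactly on a convex subcomplex of $Y$, so it is undistorted in $G$. Its limit set is therefore a circle, and $F_{ab}$ fixes this circle pointwise. Send each vertex $a$ to the attracting fixed point of $t_a$, and each edge $ab$ to a path in this circle.

For the second statement choose a connected $W_{ab}$-cocompact subcomplex of $X^{F_{ab}}$ containing $a$ and $b$. It has one end. So for large $k$ it contains a path from $t_a^ka$ to $t_b^kb$ that avoids $C$. Use these paths, with the same $k$ for all edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
By Theorem~\ref{thm:upper}, $N(G)\le3$. Suppose that $N(G)\le2$. By Lemma~\ref{lem:X} there is a $G$-map from $X\x\dd G$ to a $2$-complex with virtually cyclic isotropy groups, and hence one to the $2$-skeleton of $E$. Any two $G$-maps $X\x\dd G\to E$ are $G$-homotopic, because $E$ is also universal for numerable spaces~\cite[Sec.~2 and~3]{Lue-survey}. So there is a $G$-homotopy $H_t\colon X\x\dd G\to E$ from the projection onto $X$ to a map into the $2$-skeleton.

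Let $e$ be an open $3$-simplex of $D$ and let $\omega\colon E\to E/(E\setminus e)=S^3$ be the collapse. It sends all points with non-trivial isotropy to the base point $*$. The space $X\x\dd G\x[0,1]$ is cocompact and $e$ has trivial stabilizer. Hence there is a compact $C\subseteq X$ such that $\omega H_t(x,y)=*$ for $x\notin C$.

The vertices of $D$ correspond to simplices of $L$ with $0$, $1$, $2$ or $3$ vertices. Let $D_1$ be the graph spanned by the vertices of the first two kinds and $D_2$ the graph spanned by the others. Each simplex of $D$ is the join of its faces in $D_1$ and $D_2$. This gives a retraction $\pi\colon D\setminus D_1\to D_2$ with $F_x\le F_{\pi(x)}$.

By Lemma~\ref{lem:admissible} there are admissible maps $\xi\colon D_2\to\dd G$ and $h\colon D_1\to X\setminus C$. Fixed sets of finite subgroups in $X$ are contractible. So $h$ extends to an admissible map $D\to X$, and the extension is homotopic to the inclusion through admissible maps. Therefore $\omega h\colon(D,\dd D)\to(S^3,*)$ has degree $\pm1$. Now put
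\[
\Phi_t(x):=\omega H_t\big(h(x),\xi(\pi(x))\big)\qquad\text{for }x\in D\setminus D_1.
\]
This equals $*$ near $D_1$, so it extends to a homotopy on $D$. For $x\in\dd D$ the non-trivial group $F_x$ fixes both $h(x)$ and $\xi(\pi(x))$, so $\Phi_t(x)=*$. Thus $\Phi_0=\omega h$ is homotopic relative to $\dd D$ to the constant map $\Phi_1$. This contradiction shows that $N(G)=3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar} A.~Bartels, \emph{Coarse flow spaces for relatively hyperbolic groups}, Compos. Math. 153 (2017), 745--779; arXiv:1502.04834.

\bibitem{BLR-cover} A.~Bartels, W.~L\"uck and H.~Reich, \emph{Equivariant covers for hyperbolic groups}, Geom. Topol. 12 (2008), 1799--1882.

\bibitem{BLR} A.~Bartels, W.~L\"uck and H.~Reich, \emph{The $K$-theoretic Farrell-Jones conjecture for hyperbolic groups}, Invent. Math. 172 (2008), 29--70.

\bibitem{BM} M.~Bestvina and G.~Mess, \emph{The boundary of negatively curved groups}, J. Amer. Math. Soc. 4 (1991), 469--481.

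\bibitem{BCZZ} P.-L.~Blayac, R.~Canary, F.~Zhu and A.~Zimmer, \emph{Counting, mixing and equidistribution for GPS systems with applications to relatively Anosov groups}, preprint, 2024.

\bibitem{Bow} B.~H.~Bowditch, \emph{Relatively hyperbolic groups}, Internat. J. Algebra Comput. 22 (2012), 1250016.

\bibitem{BL} S.~Buyalo and N.~Lebedeva, \emph{Dimensions of locally and asymptotically self-similar spaces}, St. Petersburg Math. J. 19 (2008), 45--65.

\bibitem{Dav} M.~W.~Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem{Dra} A.~N.~Dranishnikov, \emph{Boundaries of Coxeter groups and simplicial complexes with given links}, J. Pure Appl. Algebra 137 (1999), 139--151.

\bibitem{Eng} R.~Engelking, \emph{Dimension theory}, North-Holland, 1978.

\bibitem{Ger} V.~Gerasimov, \emph{Floyd maps for relatively hyperbolic groups}, Geom. Funct. Anal. 22 (2012), 1361--1399.

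\bibitem{GWY} E.~Guentner, R.~Willett and G.~Yu, \emph{Dynamic asymptotic dimension: relation to dynamics, topology, coarse geometry, and $C^*$-algebras}, Math. Ann. 367 (2017), 785--829.

\bibitem{JL} D.~Juan-Pineda and I.~J.~Leary, \emph{On classifying spaces for the family of virtually cyclic subgroups}, Contemp. Math. 407 (2006), 135--145.

\bibitem{KR} D.~Kasprowski and H.~R\"uping, \emph{Long and thin covers for flow spaces}, Groups Geom. Dyn. 11 (2017), 1201--1229; arXiv:1502.05001.

\bibitem{Kel} J.~L.~Kelley, \emph{General topology}, Van Nostrand, 1955.

\bibitem{LP} I.~J.~Leary and N.~Petrosyan, \emph{On dimensions of groups with cocompact classifying spaces for proper actions}, Adv. Math. 311 (2017), 730--747; arXiv:1504.02704.

\bibitem{Lue-type} W.~L\"uck, \emph{The type of the classifying space for a family of subgroups}, J. Pure Appl. Algebra 149 (2000), 177--203.

\bibitem{Lue-survey} W.~L\"uck, \emph{Survey on classifying spaces for families of subgroups}, Progr. Math. 248, Birkh\"auser, 2005, 269--322.

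\bibitem{MW} J.~F.~Manning and O.~H.~Wang, \emph{Cohomology and the Bowditch boundary}, Michigan Math. J. 69 (2020), 633--669; arXiv:1806.07074.

\bibitem{MS} D.~Meintrup and T.~Schick, \emph{A model for the universal space for proper actions of a hyperbolic group}, New York J. Math. 8 (2002), 1--7.

\bibitem{Min} I.~Mineyev, \emph{Flows and joins of metric spaces}, Geom. Topol. 9 (2005), 403--482.

\bibitem{Osi} D.~V.~Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. 179 (2006), no.~843.

\bibitem{Saw} D.~Sawicki, \emph{On equivariant asymptotic dimension}, Groups Geom. Dyn. 11 (2017), 977--1002; arXiv:1504.04648.

\bibitem{Tuk} P.~Tukia, \emph{Convergence groups and Gromov's metric hyperbolic spaces}, New Zealand J. Math. 23 (1994), 157--187.

\end{thebibliography}

\end{document}
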